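\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbf{R}}
\def\Cx{\mathbf{C}}
\def\Ex{\mathbf{E}}
\def\W{\mathbf{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Stochastic areas and KP solitons\\ linked by a bounded martingale}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the stochastic area formula of Aihara, Akahori, Fujii and
Nitta, which represents the tau functions of KP solitons, is derived
from a single application of It\^o's formula.
\end{abstract}

\section{Introduction}
We first fix the notation for solitons, and then describe the known
proofs of their probabilistic representation and how ours differs
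from them.

\subsection{KP solitons and their tau functions}
Our reference for this subsection is \cite{MJD}. Solutions of the
KP (Kadomtsev--Petviashvili) hierarchy are encoded by {\em tau functions}
of the variables $x=(x_1,x_2,\dots)$. For instance, if $\tau$ is a tau
function, then $u=2\,\partial^2\log\tau/\partial x_1^2$ solves the KP
equation. We take the $x_k$ real, with only finitely many of them nonzero.

Let $p_j,q_j,m_j$, $j=1,\dots,n$, be real constants with $p_i\neq q_j$
for all $i,j$. The tau function of the {\em $n$-soliton solution} with
these data is
\begin{equation}\label{tau}
\tau_{p,q,m}(x)
=\det\Big(\delta_{ij}+\frac{m_je^{\xi_j}}{p_i-q_j}\Big)_{1\le i,j\le n},
\qquad \xi_j=\sum_{k\ge1}(p_j^k-q_j^k)x_k .
\end{equation}

\begin{rem}\label{trivial}
Multiplying a tau function by $ce^{\sum_k c_kx_k}$, with constants
$c\neq0$ and $c_k$, gives another tau function with the same $u$.
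Such a factor is called {\em trivial}.
\end{rem}

\subsection{Probabilistic representations and their proofs}
Ikeda and Taniguchi \cite{IT} expressed KdV solitons through quadratic
functionals of Ornstein--Uhlenbeck processes. The step to KP was taken by
Aihara, Akahori, Fujii and Nitta \cite{AAFN}. They proved a determinant
formula for $n$ stochastic areas coupled through their endpoints, and
identified the determinant with (\ref{tau}) up to a trivial factor.
Their proof starts from L\'evy's formula \cite{Levy} for the area
conditioned on the endpoint. That formula is continued analytically to a
real exponent, a $2n$-dimensional Gaussian integral is evaluated, the
resulting block determinant is recognized as a square, and the answer
is continued back. For later work beyond solitons, see Thieullen and
Vigot \cite{TV}.

Recently Kawabi \cite{Kaw} extended the formula to Gaussian rough paths.
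He also found its exact range of validity and corrected a sign in its
statement. His argument gives a second proof in the Brownian case. He
represents the area by a Hilbert--Schmidt operator, treats
finite-dimensional truncations by a complex Gaussian integral and
Sylvester's identity, and passes to a Fredholm determinant and a
resolvent. These are then evaluated from the spectrum of the operator,
the product formula for $\cosh$, and a boundary value problem.

The proof below uses neither L\'evy's formula nor a substitute for it.
No Gaussian integral is evaluated, nothing is discretized, and no
spectrum is computed. When the coupling matrix is dissipative we write
down a bounded martingale $M$, and the formula is the equality
$\Ex[M_1]=M_0$. This already covers the KP solitons with well separated
$p$'s and $q$'s, for which $M_0=1/\tau_{p,q,m}$. The rest of the exact
range follows from the analyticity of a Laplace transform.

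Evaluating quadratic Wiener functionals by a Riccati equation, or by the
associated linear equation, is an old idea that goes back to Cameron and
Martin \cite{CM}. See Taniguchi \cite[Chapter 4]{Tan} for a systematic
account, Geng and Qian \cite{GQ} for stochastic areas, and \cite{HI,IT}
for the links with Grassmannians and KdV. Complex coordinates are applied
to the present functional in \cite{Kaw}, and the Cayley transform between
dissipative matrices and contractions is classical. Our contribution is
to combine them. In complex coordinates the Riccati equation factorizes,
its solution is the Cayley transform of the soliton matrix, and the same
transform makes the martingale bounded.

\subsection{Plan of the paper}
Section \ref{area} states the generalized area formula as
Theorem \ref{main} and proves it. Section \ref{KP} gives the
representation of KP solitons, Theorem \ref{soliton}.

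\section{A martingale proof of the generalized area formula}\label{area}
Let $\W^a=(W^{1,a},\dots,W^{n,a})$, $a=1,2$, be independent
$n$-dimensional standard Brownian motions starting from $0$, and put
\begin{equation*}
S^l:=\int_0^1\big(W^{l,2}_s\,dW^{l,1}_s-W^{l,1}_s\,dW^{l,2}_s\big),
\qquad l=1,\dots,n.
\end{equation*}
L\'evy \cite{Levy} showed that
$\Ex[e^{\sqrt{-1}\lambda S^1}]=1/\cosh\lambda$. This will be recovered
as the case $n=1$, $A=0$ of the theorem below.

Vectors are columns, $*$ is the conjugate transpose, and
$\Vert\cdot\Vert$ is the operator norm on $\Cx^n$. Let
$\Lambda=\diag\{\lambda_1,\dots,\lambda_n\}$ with all $\lambda_l>0$, let
$A$ be a real $n\times n$ matrix, and set $C^\pm=(A\pm A^*)/2$. The
functional written $\hat S_{A,\Lambda}(\sqrt{-1})$ in \cite{AAFN} is
\begin{equation}\label{def}
\begin{split}
\hat S_{A,\Lambda}:={}&\sqrt{-1}\sum_{l=1}^n\lambda_lS^l
+\sqrt{-1}\,\langle\Lambda^{\frac12}C^-\Lambda^{\frac12}\W^1_1,\W^2_1\rangle\\
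&+\frac12\sum_{a=1,2}
\langle\Lambda^{\frac12}C^+\Lambda^{\frac12}\W^a_1,\W^a_1\rangle .
\end{split}
\end{equation}
Only the last sum contributes to $|e^{\hat S_{A,\Lambda}}|$. Comparing it
with the exponent of the standard Gaussian density, we see that
$e^{\hat S_{A,\Lambda}}$ is integrable if and only if
\begin{equation}\label{int}
I-\Lambda^{\frac12}C^+\Lambda^{\frac12}\ \text{ is positive definite.}
\end{equation}
This holds when $\Vert C^+\Vert\max_l\lambda_l<1$. It therefore covers
the hypothesis of \cite[Theorem 2]{AAFN}, which is that one of these two
factors be sufficiently small.

\begin{thm}[\cite{AAFN}; in this form, \cite{Kaw}]\label{main}
Under {\rm(\ref{int})},
\begin{equation}\label{formula}
\Ex[e^{\hat S_{A,\Lambda}}]=\det(\cosh\Lambda-A\sinh\Lambda)^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Put $Z:=\Lambda^{\frac12}(\W^1-\sqrt{-1}\,\W^2)/\sqrt2$. Its components
satisfy $dZ^j\,d\bar Z^k=\delta_{jk}\lambda_j\,dt$ and
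$dZ^j\,dZ^k=d\bar Z^j\,d\bar Z^k=0$, and (\ref{def}) reads
\begin{equation}\label{complex}
\hat S_{A,\Lambda}=\int_0^1(Z_s^*\,dZ_s-dZ_s^*\,Z_s)+Z_1^*AZ_1 ,
\end{equation}
the integral being $\sqrt{-1}\sum_l\lambda_lS^l$. We shall use the
identity
\begin{equation}\label{polar}
|(I+K)v|^2-|(I-K)v|^2=4\re v^*Kv ,
\end{equation}
valid for every matrix $K$ and every $v\in\Cx^n$.

\medskip
{\em The dissipative case.} Suppose that $C^+\le0$, that is,
$\re v^*Av\le0$ for all $v$. Then $I-A$ is invertible, and
$P:=(I+A)(I-A)^{-1}$ has $\Vert P\Vert\le1$ by (\ref{polar}).
For $0\le t\le1$ set
\begin{equation*}
T_t:=Pe^{-2(1-t)\Lambda},\qquad U_t:=I+T_t,\qquad K_t:=I-2U_t^{-1}.
\end{equation*}
The inverse exists because $\Vert T_t\Vert<1$ for $t<1$ and
$U_1=2(I-A)^{-1}$. The last equality also gives $K_1=A$. Since
$I+K=2U^{-1}T=T(I-K)$, identity (\ref{polar}) shows that
$\re v^*K_tv\le0$ for all $v$. Since $U'=2T\Lambda$, we have
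$U^{-1}U'=(I+K)\Lambda$, and so
\begin{equation}\label{ode}
K'=2U^{-1}U'U^{-1}=(I+K)\Lambda(I-K),\qquad
\frac{(\det U)'}{\det U}=\tr\Lambda+\tr K\Lambda .
\end{equation}

Now let
\begin{equation*}
F_t:=\int_0^t(Z_s^*\,dZ_s-dZ_s^*\,Z_s)+Z_t^*K_tZ_t,\qquad
M_t:=\frac{e^{F_t+t\tr\Lambda}}{\det U_t}.
\end{equation*}
With the complex bilinear bracket $\langle F\rangle$, we have
\begin{align*}
dF&=Z^*(I+K)\,dZ-dZ^*\,(I-K)Z+(Z^*K'Z+\tr K\Lambda)\,dt,\\
\tfrac12\,d\langle F\rangle&=-Z^*(I+K)\Lambda(I-K)Z\,dt .
\end{align*}
By (\ref{ode}), all the $dt$ terms cancel in It\^o's formula
\begin{equation*}
dM=M\Big(dF+\tfrac12\,d\langle F\rangle
+\tr\Lambda\,dt-\frac{(\det U)'}{\det U}\,dt\Big),
\end{equation*}
so $M$ is a local martingale. It is bounded, because
$\re F_t=\re Z_t^*K_tZ_t\le0$. Hence $\Ex[M_1]=M_0$. As $F_0=0$ and
$F_1=\hat S_{A,\Lambda}$, this says that
\begin{equation}\label{tauform}
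\Ex[e^{\hat S_{A,\Lambda}}]
=\frac{e^{-\tr\Lambda}\det(I+P)}{\det(I+Pe^{-2\Lambda})}.
\end{equation}
This is (\ref{formula}), since $A=I-2(I+P)^{-1}$ gives
\begin{equation}\label{algebra}
\begin{split}
\cosh\Lambda-A\sinh\Lambda
&=\tfrac12(I-A)e^{\Lambda}+\tfrac12(I+A)e^{-\Lambda}\\
&=(I+P)^{-1}(I+Pe^{-2\Lambda})e^{\Lambda}.
\end{split}
\end{equation}

\medskip
{\em The general case.} For $\re z\ge0$ put
\begin{equation*}
f(z):=\det\big(\cosh\Lambda-(A-zI)\sinh\Lambda\big)\,
\Ex\big[e^{\hat S_{A,\Lambda}-z|Z_1|^2}\big].
\end{equation*}
The integrand is dominated by $|e^{\hat S_{A,\Lambda}}|$, which is
integrable by (\ref{int}). Thus $f$ is continuous on $\re z\ge0$ and
holomorphic on $\re z>0$. For real $z\ge\Vert C^+\Vert$ the matrix $A-zI$
is dissipative and the exponent is $\hat S_{A-zI,\Lambda}$ by
(\ref{complex}), so $f(z)=1$. Therefore $f\equiv1$, and $f(0)=1$ is
(\ref{formula}).
\end{proof}

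\begin{rem}
The statement of \cite[Theorem 2]{AAFN} has $+A\sinh\Lambda$ in place of
$-A\sinh\Lambda$. As observed in \cite{Kaw}, the calculation
\cite[(2.6)]{AAFN} itself gives the minus sign. The plus sign cannot
hold: for $n=1$ and $A=-1$ it would give the value $e^{\lambda_1}>1$,
whereas $|e^{\hat S_{A,\Lambda}}|\le1$. The determinant printed in
\cite{AAFN} is obtained by applying Theorem \ref{main} to $-A$, which
satisfies the same smallness hypothesis as $A$.
\end{rem}

\section{Application to the tau functions of KP solitons}\label{KP}
The denominator in (\ref{tauform}) already has the form (\ref{tau}).
Given soliton data with all $m_j>0$, put
\begin{equation*}
P:=\Big(\frac1{p_i-q_j}\Big)_{1\le i,j\le n},\qquad
\lambda_j:=-\frac12(\xi_j+\log m_j),
\end{equation*}
so that
\begin{equation}\label{tauP}
\tau_{p,q,m}(x)=\det(I+Pe^{-2\Lambda}).
\end{equation}
We consider those $x$ for which all $\lambda_j>0$, as the definition of
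$\hat S_{A,\Lambda}$ requires. Part (i) below is \cite[Theorem 3]{AAFN}
with the sign of $A$ adjusted. Part (ii) shows that the choice of sign
printed there also produces a KP soliton, though with different data.

\begin{thm}\label{soliton}
Suppose that $I+P$ is invertible, and let $A:=(P-I)(I+P)^{-1}$.
\begin{enumerate}
\item[\rm(i)] Whenever the expectation exists,
\begin{equation*}
\big(\Ex[e^{\hat S_{A,\Lambda}}]\big)^{-1}
=\frac{e^{\tr\Lambda}}{\det(I+P)}\,\tau_{p,q,m}(x).
\end{equation*}
If $\min_{i,j}|p_i-q_j|>n$, then $I+P$ is automatically invertible and
$|e^{\hat S_{A,\Lambda}}|\le1$.
\item[\rm(ii)] Whenever the expectation exists,
\begin{equation*}
\big(\Ex[e^{\hat S_{-A,\Lambda}}]\big)^{-1}
=\frac{e^{-\tr\Lambda}}{\det(I+P)}\,\tau_{q,p,\tilde m}(x),
\qquad \tilde m_j:=-1/m_j .
\end{equation*}
\end{enumerate}
Both right-hand sides are tau functions of KP solitons.
\end{thm}

\begin{proof}
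Identity (\ref{algebra}) uses only the relation $A=I-2(I+P)^{-1}$, which
holds here. Together with Theorem \ref{main} and (\ref{tauP}) it gives
the formula in (i). If $\min_{i,j}|p_i-q_j|>n$, every entry of $P$ has
modulus less than $1/n$, so $\Vert P\Vert<1$ and $I+P$ is invertible.
Then $I+A=P(I-A)$ and (\ref{polar}) give $C^+\le0$, whence
$|e^{\hat S_{A,\Lambda}}|\le1$.

For (ii), apply Theorem \ref{main} to $-A$ and use (\ref{algebra}) with
$-\Lambda$ in place of $\Lambda$. The determinant that appears is
\begin{equation*}
\det(I+Pe^{2\Lambda})=\det(I+P^*e^{2\Lambda})
=\det\Big(\delta_{ij}+\frac{\tilde m_je^{-\xi_j}}{q_i-p_j}\Big)
=\tau_{q,p,\tilde m}(x),
\end{equation*}
since exchanging $p$ and $q$ turns $\xi_j$ into $-\xi_j$. Finally,
$\tr\Lambda$ is an affine function of $x$, so both prefactors are trivial
in the sense of Remark \ref{trivial}.
\end{proof}

\end{document}
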